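\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\hX}{\widehat{X}}

\title{The Optimal Distortion of Drawing from a Shortlist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elections in which $n$ agents rank $m$ alternatives and a voting rule picks one winner without seeing the unit-sum utilities behind the rankings. The \emph{distortion} of the rule is the worst-case factor by which it misses the optimal social welfare. Deterministic rules have distortion $\Omega(m^2)$, whereas lotteries over all alternatives can achieve $O(\sqrt m)$.

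A natural compromise is to compute a shortlist of $k$ alternatives and draw the winner from it uniformly. Ebadian, Filos-Ratsikas, Latifian, and Shah (NeurIPS 2023) showed that the best distortion of these \emph{random committee member rules} lies between $\Omega(\max\{k,m^2/k^2\})$ and $O(\max\{k,m^2/k^{3/2}\})$. With the best choice of $k$, this left a gap between $m^{2/3}$ and $m^{4/5}$.

We close the gap for every $k$. The optimal distortion is $\Theta(\max\{k,m^2/k^2\})$, and hence $\Theta(m^{2/3})$ for the best $k$. We then allow unequal probabilities and prove that the optimal distortion of lotteries supported on $k$ alternatives is $\Theta(\max\{m/\sqrt k,m^2/k^2\})$. This determines the trade-off between distortion and the number of random bits. Finally, for $k\ge 4$, the latter bound can be achieved up to a logarithmic factor by a rule whose metric distortion is at most $3+\varepsilon$.
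\end{abstract}

\section{Introduction}

A ranking tells a voting rule which of two alternatives an agent prefers, but not by how much. The distortion of the rule measures the social welfare that can be lost as a result~\cite{PR06}. In the standard utilitarian model, where each agent's utilities sum to one, randomization reduces this loss considerably. The best deterministic rule has distortion $\Theta(m^2)$~\cite{CP11,CNPS17}, and the best randomized rule has distortion $\Theta(\sqrt m)$~\cite{BCHL15,EKPS22}.

The standard rules behind the second bound give every alternative a chance of winning, including one that all agents rank last. They do so because a uniformly random alternative has expected welfare $n/m$, whatever the utilities are. Such a lottery can be hard to defend to the participants. It is easier to announce a few finalists, chosen deterministically from the ballots, and leave only the last step to chance. There are two ways to take this step.

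\vspace{5pt}
$\bullet$ A \emph{random committee member rule} selects $k$ distinct finalists and gives each probability $1/k$. Ebadian et al.~\cite{EFLS23} proposed these rules as an explainable form of randomized voting. They showed that sublinear distortion is possible, and left a polynomial gap between their upper and lower bounds.

\vspace{5pt}
$\bullet$ A \emph{rule with support $k$} selects at most $k$ finalists and may give them unequal probabilities. Any rule that tosses at most $\log_2 k$ coins has this form. Limits of this kind on randomness have recently been studied for metric distortion~\cite{CGRW26,JP26,SS26}.
\vspace{5pt}

We determine the optimal utilitarian distortion of both families, up to constant factors, for all $k$ and $m$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccc}
\toprule
\textbf{Rules} & \textbf{Known lower bound} & \textbf{Known upper bound} & \textbf{This paper}\\
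\midrule
Uniform over $k$ & $\Omega(\max\{k,m^2/k^2\})$ & $O(\max\{k,m^2/k^{3/2}\})$ & $\Theta(\max\{k,m^2/k^2\})$\\
Uniform, best $k$ & $\Omega(m^{2/3})$ & $O(m^{4/5})$ & $\Theta(m^{2/3})$\\
Support $k<m$ & $\Omega(\sqrt m)$ & $O(\max\{m^{4/5},m^2/k^{3/2}\})$ & $\Theta(\max\{m/\sqrt k,m^2/k^2\})$\\
\bottomrule
\end{tabular}
\caption{Optimal utilitarian distortion. The bound $\Omega(\sqrt m)$ is from~\cite{BCHL15}. The other known bounds are stated in, or follow from,~\cite{EFLS23}.}
\label{tab:results}
\end{table}

\subsection{Our Results}

Table~\ref{tab:results} compares our bounds with the best ones previously known to us.

\paragraph{Uniform lotteries.}
For every $k\le m$, our \emph{Dense Committee} rule draws uniformly from $k$ alternatives and has distortion at most $k+480m^2/k^2$ (Theorem~\ref{thm:uniform}). This matches the lower bound of~\cite{EFLS23}.

The new ingredient is a small substitute for the uniform lottery. From the rankings alone, we find $k$ alternatives whose total welfare is at least $nk^2/(4m^2)$ under \emph{every} consistent utility profile. The utilities may depend on the chosen alternatives, so it is not enough that a random set does well in expectation for each fixed profile. We instead find a set that contains an $\Omega(k/m)$ fraction of every prefix of the ranking, for an $\Omega(k/m)$ fraction of the agents.

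\paragraph{Weighted lotteries.}
For rules with support $k$, we prove matching upper and lower bounds of order $\max\{m/\sqrt k,m^2/k^2\}$ (Theorems~\ref{thm:weighted} and~\ref{thm:lower}). Unequal probabilities therefore give no asymptotic advantage for $k=O(m^{2/3})$. Beyond that point, a longer shortlist hurts uniform lotteries but continues to help weighted ones. Distortion $O(\sqrt m)$ requires support $\Omega(m)$.

\paragraph{Metric guarantees.}
For $k\ge4$ and any fixed $\varepsilon>0$, we give a rule with support $k$ whose metric distortion is at most $3+\varepsilon$ and whose utilitarian distortion is within a factor $O(\log m)$ of the optimum for support $k$ (Theorem~\ref{thm:both}). We do not know whether this logarithmic factor is necessary.

\subsection{Related Work}

Distortion was introduced by Procaccia and Rosenschein~\cite{PR06}. Boutilier et al.~\cite{BCHL15} proved the $\Omega(\sqrt m)$ lower bound for randomized rules and came within a factor $O(\sqrt{\log m})$ of it using harmonic scores. Ebadian et al.~\cite{EKPS22} matched it using stable lotteries over committees.

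The closest work to ours is~\cite{EFLS23}. Its rule combines an approximately stable committee with further alternatives that guarantee a minimum total welfare, and we follow that plan. We raise the guarantee from order $nk^{3/2}/m^2$ to order $nk^2/m^2$. Approximately stable committees were shown to exist by Jiang, Munagala, and Wang~\cite{JMW20}, and we use the version of Charikar et al.~\cite{CLRVW25}. Our bound on prefix densities is a form of the cycle lemma of Dvoretzky and Motzkin~\cite{DM47}. Our lower bound builds on the constructions in~\cite{BCHL15,CNPS17,EFLS23}.

In the metric model of Anshelevich et al.~\cite{ABEPS18}, the optimal deterministic distortion is $3$~\cite{GHS20,KK22}. Cai et al.~\cite{CGRW26} showed that a constant amount of randomness suffices to go below $3$. Jia and Peng~\cite{JP26} and Seddighin and Seddighin~\cite{SS26} strengthened this result. Our lower bound shows that the utilitarian model behaves differently: constant support improves on deterministic rules by at most a constant factor. Gkatzelis, Latifian, and Shah~\cite{GLS23} obtained simultaneous metric and utilitarian guarantees for deterministic rules and for unrestricted lotteries. Section~\ref{sec:both} uses their technique of truncating the ballots at an alternative of low metric distortion.

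\section{Preliminaries}

There is a set $\N$ of $n$ agents and a set $\A$ of $m$ alternatives. We write $[t]=\{1,\dots,t\}$ and $H_m=\sum_{r\in[m]}1/r$. A \emph{committee} is a subset of $\A$.

\paragraph{Preference profile.}
A profile specifies a strict ranking $\succ_i$ of $\A$ for each agent $i$. We write $r_i(X)$ for the position of $X$ in this ranking and $P_i(r)$ for the set of its first $r$ alternatives.

\paragraph{Voting rule.}
A voting rule maps each profile, with any number of agents, to a lottery over $\A$. For a lottery $p$ and $B\subseteq\A$, let $p(B)=\sum_{X\in B}p(X)$. For $k\in[m]$, a rule has \emph{support $k$} if it never gives positive probability to more than $k$ alternatives. It is a \emph{random $k$-committee member rule} if its output is always uniform over exactly $k$ alternatives.

\subsection{Utilitarian Framework}

Agent $i$ has nonnegative utilities $u_i(X)$ that sum to one. They are \emph{consistent} with the profile if $X\succ_iY$ implies $u_i(X)\ge u_i(Y)$. In that case $u_i(X)\le1/r_i(X)$. The welfare of an alternative, the total welfare of a committee, and the expected welfare of a lottery are
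\[
\SW(X)=\sum_{i\in\N}u_i(X),\qquad
\SW(K)=\sum_{X\in K}\SW(X),\qquad
\SW(p)=\sum_{X\in\A}p(X)\SW(X).
\]
The \emph{utilitarian distortion} of a rule is the supremum of $\max_X\SW(X)/\SW(p)$ over all profiles and consistent utilities, where $p$ is the output of the rule. Unless qualified, ``distortion'' refers to this quantity.

\subsection{Metric Framework}

This model is needed only in Section~\ref{sec:both}. A pseudometric $d$ on $\N\cup\A$ is consistent with the profile if $X\succ_iY$ implies $d(i,X)\le d(i,Y)$. Let $\SC(X)=\sum_i d(i,X)$ and $\SC(p)=\sum_Xp(X)\SC(X)$. A rule has \emph{metric distortion} at most $D$ if its output $p$ satisfies $\SC(p)\le D\cdot\min_X\SC(X)$ for every profile and every consistent $d$. Plurality Veto is a deterministic rule with metric distortion $3$~\cite{KK22}.

\section{A Random Committee Member Rule}
\label{sec:uniform}

We begin with the bound that we aim to match.

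\begin{proposition}[\cite{EFLS23}]
\label{prop:known}
Every random $k$-committee member rule has distortion $\Omega(\max\{k,m^2/k^2\})$.
\end{proposition}

The term $k$ arises when all agents have utility one for the same alternative. The term $m^2/k^2$ also follows from Theorem~\ref{thm:lower} below.

Our upper bound uses one external result.

\begin{proposition}[\cite{CLRVW25}]
\label{prop:stable}
For every profile and every $s\in[m]$, there is a committee $S$ of size at most $s$ such that, for each $X\in\A$, at most $10n/s$ agents prefer $X$ to all members of $S$.
\end{proposition}

The constant proved in~\cite{CLRVW25} is $9.8217$. We call such a committee \emph{$s$-stable}. As in~\cite{EFLS23}, its total welfare is at least that of the best alternative, up to an additive error.

\begin{lemma}
\label{lem:stable}
If $S$ is $s$-stable, then $\SW(X)\le\SW(S)+10n/s$ for all $X\in\A$ and all consistent utilities.
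\end{lemma}
\begin{proof}
The agents who prefer $X$ to all of $S$ contribute at most $10n/s$ to $\SW(X)$. Every other agent $i$ ranks some member of $S$ at least as high as $X$, so $u_i(X)\le\sum_{Y\in S}u_i(Y)$.
\end{proof}

To absorb the additive error, we need a second committee whose welfare is never small.

\subsection{Dense Committees}

\begin{definition}
A committee $K$ is \emph{$\theta$-dense} for agent $i$ if $|K\cap P_i(r)|\ge\theta r$ for every $r\in[m]$.
\end{definition}

Density is a property of the ranking alone, but it guarantees utility. We state this for arbitrary weights, since we will also apply it to lotteries.

\begin{lemma}
\label{lem:prefix}
Let $q:\A\to\mathbb R_{\ge0}$ satisfy $\sum_{X\in P_i(r)}q(X)\ge\theta r$ for every $r\in[m]$. Then $\sum_Xq(X)u_i(X)\ge\theta$ for every consistent $u_i$.
\end{lemma}
\begin{proof}
Let $v_1\ge\dots\ge v_m$ be the utilities of agent $i$ in ranked order, and let $v_{m+1}=0$. Summing by parts twice,
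\[
\sum_Xq(X)u_i(X)=\sum_{r=1}^m(v_r-v_{r+1})\sum_{X\in P_i(r)}q(X)
\ge\theta\sum_{r=1}^m r(v_r-v_{r+1})=\theta\sum_{r=1}^m v_r=\theta.\qedhere
\]
\end{proof}

For $\theta>0$, a $\theta$-dense committee must contain the agent's top choice. A random committee of size $\ell$ meets this one requirement with probability $\ell/m$. The next lemma shows that, for $\theta=\ell/(2m)$, the other $m-1$ requirements together cost only a factor of two.

\begin{lemma}
\label{lem:cycle}
Let $\ell\in[m]$ and $\theta>0$. A uniformly random committee of size $\ell$ is $\theta$-dense for a given agent with probability at least $\ell/m-\theta$.
\end{lemma}
\begin{proof}
Fix a committee of size $\ell$. Let $z_t=1$ if it contains the alternative in position $t$ of the agent's ranking, and $z_t=0$ otherwise. Extend this sequence to all positive integers with period $m$. Call position $t$ \emph{good} if
\[
z_t+z_{t+1}+\dots+z_{t+r-1}\ge\theta r\qquad\text{for every }r\in[m].
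\]
The committee is $\theta$-dense exactly when position $1$ is good. Let $g$ be the number of good positions in one period. We show that $g\ge\ell-\theta m$, using the covering argument familiar from the maximal ergodic theorem.

Fix a positive integer $T$. Starting at position $1$, cut the sequence into consecutive blocks as follows. If the current position is good, make it a block of length one, which has sum at most $1$. Otherwise, some interval of length $r\le m$ starting there has sum less than $\theta r$, and we make that interval a block. Stop as soon as $[Tm]$ is covered.

There are at most $Tg$ blocks of the first kind, and all blocks together have length at most $(T+1)m$. The covered positions have sum at least $T\ell$. Hence
\[
T\ell\le Tg+\theta(T+1)m.
\]
Dividing by $T$ and letting $T\to\infty$ gives $g\ge\ell-\theta m$.

For a uniformly random committee, the distribution of $(z_1,\dots,z_m)$ is invariant under cyclic shifts. Position $1$ is therefore good with probability $\mathbb E[g]/m\ge\ell/m-\theta$.
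\end{proof}

\begin{lemma}
\label{lem:floor}
Given a profile and $\ell\in[m]$, one can compute in deterministic polynomial time a committee $K$ of size $\ell$ such that, for all consistent utilities,
\[
\SW(K)\ge\frac{n\ell^2}{4m^2}.
\]
\end{lemma}
\begin{proof}
Let $\theta=\ell/(2m)$. For $F\subseteq\A$ with $|F|\le\ell$, draw a uniformly random committee of size $\ell$ containing $F$, and let $\varphi(F)$ be the expected number of agents for whom it is $\theta$-dense. Lemma~\ref{lem:cycle} gives $\varphi(\emptyset)\ge\theta n$.

If $|F|<\ell$, then $\varphi(F)$ is the average of $\varphi(F\cup\{X\})$ over $X\notin F$. Start from the empty set and, $\ell$ times, add an alternative that maximizes $\varphi$. The value of $\varphi$ never decreases, so the resulting committee $K$ is $\theta$-dense for at least $\theta n$ agents. By Lemma~\ref{lem:prefix}, applied to the indicator of $K$, each of these agents contributes at least $\theta$ to $\SW(K)$. Thus $\SW(K)\ge\theta^2n$.

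It remains to evaluate $\varphi(F)$. Fix an agent $i$. Let $c(r,j)$ count the $j$-element subsets of $P_i(r)$ that contain $F\cap P_i(r)$ and satisfy the first $r$ density constraints. We have $c(0,0)=1$ and $c(0,j)=0$ for $j\ne0$. For $r\ge1$, we have $c(r,j)=0$ if $j<\theta r$, and otherwise
\[
c(r,j)=c(r-1,j-1)+\mathbf 1[\text{the $r$-th choice of $i$ is not in $F$}]\cdot c(r-1,j).
\]
Agent $i$ contributes $c(m,\ell)/\binom{m-|F|}{\ell-|F|}$ to $\varphi(F)$. The table has $O(m^2)$ entries of $O(m)$ bits each.
\end{proof}

\subsection{The Dense Committee Rule}

\begin{definition}[Dense Committee rule]
Given a profile and $k\in[m]$:
\begin{itemize}
\item Let $K$ be the committee of size $\lceil k/2\rceil$ from Lemma~\ref{lem:floor}.
\item Let $S$ be a $\lfloor k/2\rfloor$-stable committee, or $S=\emptyset$ if $k=1$.
\item Extend $K\cup S$ to a committee $C$ of size exactly $k$, and return a uniformly random member of $C$.
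\end{itemize}
\end{definition}

Here and below, unspecified choices are resolved by a fixed order. Only the final draw is random.

\begin{theorem}
\label{thm:uniform}
For every $k\in[m]$, the Dense Committee rule has distortion at most $k+480m^2/k^2$.
\end{theorem}
\begin{proof}
Fix consistent utilities and an optimal alternative $X^*$. For $k\ge2$ we have $\lfloor k/2\rfloor\ge k/3$, so Lemma~\ref{lem:stable} gives
\[
\SW(X^*)\le\SW(C)+\frac{30n}{k}.
\]
This also holds for $k=1$, because $\SW(X^*)\le n$. By Lemma~\ref{lem:floor}, $\SW(C)\ge\SW(K)\ge nk^2/(16m^2)$. The expected welfare of the rule is $\SW(C)/k$, and
\[
\frac{\SW(X^*)}{\SW(C)/k}\le k+\frac{30n}{\SW(C)}\le k+\frac{480m^2}{k^2}.\qedhere
\]
\end{proof}

Together with Proposition~\ref{prop:known}, this closes the gap.

\begin{corollary}
The optimal distortion of random $k$-committee member rules is $\Theta(\max\{k,m^2/k^2\})$. Its minimum over $k$ is $\Theta(m^{2/3})$, attained at $k=\Theta(m^{2/3})$.
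\end{corollary}

\section{A Weighted Shortlist Rule}

The term $k$ in Theorem~\ref{thm:uniform} appears because each member of the stable committee gets probability only $1/k$. With unequal probabilities, we can enlarge the dense committee without diluting the stable one. It suffices to draw uniformly from a list with repeated entries.

\begin{definition}[Weighted Dense Committee rule]
For $k=1$, use the Dense Committee rule. For $2\le k\le m$, set $h=\lfloor k/2\rfloor$ and $s=\min\{h,\lceil m/\sqrt k\rceil\}$, and proceed as follows:
\begin{itemize}
\item Let $K$ be the committee of size $\lceil k/2\rceil$ from Lemma~\ref{lem:floor}, and let $S$ be an $s$-stable committee.
\item List each member of $K$ once, and append $\lfloor h/s\rfloor$ copies of each member of $S$.
\item Pad the list to exactly $k$ entries, and return a uniformly random entry.
\end{itemize}
\end{definition}

\begin{theorem}
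\label{thm:weighted}
For every $k\in[m]$, the Weighted Dense Committee rule has support $k$ and distortion at most $172m/\sqrt k+480m^2/k^2$.
\end{theorem}
\begin{proof}
The case $k=1$ follows from Theorem~\ref{thm:uniform}, so let $k\ge2$. Before padding, the list has at most $\lceil k/2\rceil+h=k$ entries. Let $p$ be the output. Each member of $K$ has probability at least $1/k$. Since $\lfloor h/s\rfloor\ge h/(2s)\ge k/(6s)$, each member of $S$ has probability at least $1/(6s)$. Therefore
\[
\SW(p)\ge\frac{\SW(K)}{k}\ge\frac{nk}{16m^2}
\qquad\text{and}\qquad
\SW(p)\ge\frac{\SW(S)}{6s}.
\]
By Lemma~\ref{lem:stable}, an optimal alternative $X^*$ satisfies
\[
\frac{\SW(X^*)}{\SW(p)}\le\frac{\SW(S)}{\SW(p)}+\frac{10n}{s\cdot\SW(p)}\le6s+\frac{160m^2}{ks}.
\]
The claim follows from $s\le2m/\sqrt k$ and $1/s\le3/k+\sqrt k/m$.
\end{proof}

No choice of probabilities does asymptotically better.

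\begin{theorem}
\label{thm:lower}
For every $k\in[m]$, every rule with support $k$ has distortion $\Omega(\max\{m/\sqrt k,m^2/k^2\})$.
\end{theorem}
\begin{proof}
If $k>m/4$, the claim follows from the $\Omega(\sqrt m)$ lower bound for all randomized rules~\cite{BCHL15}. Assume $k\le m/4$.

Let $s$ be an integer with $1\le s\le m/2$, to be chosen later, and let $t=m-s$. Name the alternatives $X_1,\dots,X_s,Y_1,\dots,Y_t$. For each pair $(a,b)\in[s]\times[t]$, create one agent who ranks $Y_b$ first, $X_a$ second, and the rest arbitrarily. Let $p$ be the output of the rule on this profile, and let $K$ be its support. Let $X^*$ have the smallest probability among $X_1,\dots,X_s$. Then $p(X^*)\le1/s$, and $p(X^*)=0$ if $s>k$.

Consider the following consistent utilities.
\begin{itemize}
\item An agent whose top choice is in $K$ has utility $1/m$ for every alternative.
\item An agent whose top choice is outside $K$ and whose second choice is $X^*$ has utility $1/2$ for each of these two.
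\item Every other agent has utility $1$ for her top choice.
\end{itemize}
There are at most $ks$ agents of the first kind, and only they value any member of $K\setminus\{X^*\}$. Each such member therefore has welfare at most $ks/m$. There are at least $t-k\ge m/4$ agents of the second kind, so $\SW(X^*)\ge m/8$. Hence
\begin{equation}
\label{eq:lower}
\frac{\SW(p)}{\SW(X^*)}\le p(X^*)+\frac{8ks}{m^2}.
\end{equation}

Taking $s=2k$ makes the first term vanish and shows that the distortion is at least $m^2/(16k^2)$. Next take $s=\lfloor m/(2\sqrt k)\rfloor$. Since $m/(2\sqrt k)\ge1$, we have $s\ge m/(4\sqrt k)$. Each term on the right of~\eqref{eq:lower} is then at most $4\sqrt k/m$, so the distortion is at least $m/(8\sqrt k)$.
\end{proof}

A rule that always uses at most $b$ random bits has at most $2^b$ possible outcomes. Conversely, $b$ fair bits select a uniform entry from a list of length $2^b$. The two theorems thus have the following consequence.

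\begin{corollary}
For each integer $b$ with $0\le b\le\log_2m$, the optimal distortion of rules that use at most $b$ fair random bits is $\Theta(\max\{m\,2^{-b/2},\,m^2\,4^{-b}\})$. In particular, distortion $O(\sqrt m)$ requires $\log_2m-O(1)$ bits.
\end{corollary}

\section{A Shortlist Rule for Both Frameworks}
\label{sec:both}

For $k\ge2$, every random $k$-committee member rule has unbounded metric distortion. To see this, place all agents and one alternative at a single point, and all other alternatives elsewhere. Unequal probabilities remove this obstacle.

\begin{theorem}
\label{thm:both}
For $4\le k\le m$ and $\varepsilon\in(0,1]$, there is a rule with support $k$, metric distortion at most $3+\varepsilon$, and utilitarian distortion
\[
O\left(\frac1\varepsilon\left(m\sqrt{\frac{H_m}{k}}+\frac{H_m\,m^2}{k^2}\right)\right).
\]
\end{theorem}

Throughout this section, $\ell=\lfloor(k-1)/3\rfloor$, so $\ell\ge k/6$, and $\hX$ is the winner of Plurality Veto. Following~\cite{GLS23}, we let each agent move her share of the probability from $\hX$ to alternatives that she prefers.

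\begin{definition}
A \emph{payment scheme} consists of numbers $w(i,Y)\ge0$ such that $w(i,Y)=0$ unless $Y\succ_i\hX$, and $\sum_Yw(i,Y)\le1$ for each agent $i$. It \emph{funds} the lottery that gives probability $\frac1n\sum_iw(i,Y)$ to each $Y\ne\hX$ and the remaining probability to $\hX$.
\end{definition}

Only a few agents may be able to pay for a given top choice. We therefore handle top choices separately, and use a notion of density that allows one missing member.

\begin{lemma}
\label{lem:almost}
There is a committee $K$ of size $\ell$ such that at least $3n/4$ agents $i$ satisfy
\begin{equation}
\label{eq:almost}
1+|K\cap P_i(r)|\ge\frac{\ell r}{4m}\qquad\text{for every }r\in[m].
\end{equation}
\end{lemma}
\begin{proof}
Add a dummy alternative at the top of every ranking, and draw a uniformly random committee of size $\ell+1$. Let $\rho=(\ell+1)/(m+1)$ and $\theta=\ell/(4m)\le\rho/4$. By Lemma~\ref{lem:cycle}, the committee is $\theta$-dense for a given agent with probability at least $3\rho/4$. Density requires the dummy to be included, which has probability $\rho$. Conditioned on its inclusion, the committee is therefore $\theta$-dense with probability at least $3/4$. Its other members form a committee $K\subseteq\A$ of size $\ell$, and density implies~\eqref{eq:almost}. Averaging over the agents proves the lemma.
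\end{proof}

Our rule mixes $\hX$ with three lotteries. The first funds a dense committee. The second covers top choices, using a partial run of the veto process of~\cite{KK22} to exclude costly ones. The third keeps the large entries of the truncated harmonic lottery of~\cite{GLS23}.

\begin{definition}[Truncated Dense Committee rule]
Construct lotteries $q_1,q_2,q_3$ as follows.
\begin{itemize}
\item Take $K$ from Lemma~\ref{lem:almost}. Give each agent a budget of $1$ and each member of $K$ a capacity of $n/(4\ell)$. One at a time, each agent pays toward the members of $K$ that she prefers to $\hX$, until they are all at capacity or her budget is exhausted. Let $q_1$ be the funded lottery.

\item Let every agent place one token on her top choice. Set $\tau=\lceil n/4\rceil$. In turn, each of the agents $1,\dots,\tau$ removes one token from her least preferred alternative that still has one. Let $G$ be the set of alternatives holding a token just before the last removal.

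Let $M$ be the set of agents who satisfy~\eqref{eq:almost}, did not exhaust their budget, and have their top choice in $G$. Choose $T\subseteq G$ of size $\min\{\ell,|G|\}$ that contains the top choices of as many agents in $M$ as possible. Let $q_2$ be uniform on $T$.

\item Let $\eta(Y)=\sum_{i:\,Y\succ_i\hX}1/(H_m\,r_i(Y))$. Each agent $i$ pays $1/(H_m\,r_i(Y))$ toward every $Y\succ_i\hX$ with $\eta(Y)\ge n/\ell$. Let $q_3$ be the lottery funded by these payments alone.
\end{itemize}
The rule returns $\hX$ with probability $1-\varepsilon/9$, and draws from each of $q_1,q_2,q_3$ with probability $\varepsilon/27$.
\end{definition}

Since $\sum_Y\eta(Y)\le n$, at most $\ell$ alternatives receive payments in the third step. The support thus has size at most $3\ell+1\le k$. The next two subsections prove the remaining claims of Theorem~\ref{thm:both}.

\subsection{Metric Distortion Guarantees}

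Fix a consistent pseudometric $d$ and an alternative $X^*$ of minimum social cost. The first lemma is the truncation argument of~\cite{GLS23}.

\begin{lemma}
\label{lem:funded}
Every funded lottery $q$ satisfies $\SC(q)\le9\,\SC(X^*)$.
\end{lemma}
\begin{proof}
If $Y\succ_i\hX$, then $d(\hX,Y)\le d(i,\hX)+d(i,Y)\le2d(i,\hX)$. Also, $\SC(Y)\le\SC(\hX)+n\,d(\hX,Y)$ for every $Y$. Hence
\[
\SC(q)\le\SC(\hX)+\sum_{i}\sum_{Y}w(i,Y)\,d(\hX,Y)\le3\,\SC(\hX)\le9\,\SC(X^*).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:veto}
Fewer than $n/4$ agents have their top choice outside $G$, and every $Y\in G$ satisfies $\SC(Y)\le17\,\SC(X^*)$.
\end{lemma}
\begin{proof}
If an agent's top choice is outside $G$, her token was among the first $\tau-1<n/4$ removed.

For $i\in[\tau]$, suppose agent $i$ removed the token of agent $j_i$, whose top choice is $Z_i$. The agents $j_1,\dots,j_\tau$ are distinct, and
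\[
d(X^*,Z_i)\le d(j_i,X^*)+d(j_i,Z_i)\le2d(j_i,X^*).
\]
An alternative $Y\in G$ held a token at the start of all $\tau$ turns, so $d(i,Y)\le d(i,Z_i)$. It follows that
\[
d(X^*,Y)\le d(i,X^*)+d(i,Z_i)\le2d(i,X^*)+2d(j_i,X^*).
\]
Summing over $i\in[\tau]$ gives $\tau\,d(X^*,Y)\le4\,\SC(X^*)$. Since $\tau\ge n/4$, we obtain $\SC(Y)\le\SC(X^*)+n\,d(X^*,Y)\le17\,\SC(X^*)$.
\end{proof}

\begin{corollary}
The Truncated Dense Committee rule has metric distortion at most $3+\varepsilon$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:funded} to $q_1$ and $q_3$, and Lemma~\ref{lem:veto} to $q_2$. The metric distortion is at most
\[
3\left(1-\frac\varepsilon9\right)+\frac{\varepsilon}{27}(9+17+9)=3+\frac{26\varepsilon}{27}.\qedhere
\]
\end{proof}

\subsection{Utilitarian Distortion Guarantees}

Now fix consistent utilities. The first two lotteries together replace the committee of Lemma~\ref{lem:floor}.

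\begin{lemma}
\label{lem:fundedfloor}
We have $\SW(q_1)+\SW(q_2)\ge n\ell/(64m^2)$.
\end{lemma}
\begin{proof}
The payments for $q_1$ total at most $n/4$. Thus at most $n/4$ agents exhaust their budget, and $q_1(\hX)\ge3/4$. Together with Lemmas~\ref{lem:almost} and~\ref{lem:veto}, this gives $|M|\ge n/4$. By the choice of $T$, at least $(\ell/m)|M|\ge n\ell/(4m)$ agents in $M$ have their top choice in $T$.

Let $i$ be one of these agents, and let $r\in[m]$. If $\hX\in P_i(r)$, then $q_1(P_i(r))\ge3/4\ge r/(16m)$. Otherwise, agent $i$ prefers all of $P_i(r)$ to $\hX$. She did not exhaust her budget, so every member of $K\cap P_i(r)$ is at capacity and has probability $1/(4\ell)$ under $q_1$. Her top choice has probability at least $1/\ell$ under $q_2$. By~\eqref{eq:almost},
\[
q_1(P_i(r))+q_2(P_i(r))\ge\frac{1+|K\cap P_i(r)|}{4\ell}\ge\frac{r}{16m}.
\]
Lemma~\ref{lem:prefix}, applied to $q_1+q_2$, shows that agent $i$ contributes at least $1/(16m)$ to $\SW(q_1)+\SW(q_2)$. Summing over these agents proves the claim.
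\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Only the utilitarian bound remains. Let $Q=\SW(q_1)+\SW(q_2)+\SW(q_3)$. The expected welfare of the rule is at least $\varepsilon Q/27$, and Lemma~\ref{lem:fundedfloor} gives $n\le64m^2Q/\ell$.

Let $X^*$ now denote an alternative of maximum welfare, and set $z=\sum_{i:\,X^*\succ_i\hX}u_i(X^*)$. The agents outside this sum value $\hX$ at least as much as $X^*$. Since $q_1(\hX)\ge3/4$,
\[
\SW(X^*)\le\SW(\hX)+z\le\tfrac43Q+z.
\]
Moreover, $u_i(X^*)\le1/r_i(X^*)$ implies $z\le H_m\,\eta(X^*)$.

If $\eta(X^*)<n/\ell$, then
\[
z\le\frac{H_m\,n}{\ell}\le\frac{64H_m\,m^2}{\ell^2}\,Q.
\]
Otherwise, $q_3(X^*)=\eta(X^*)/n\ge z/(nH_m)$. As $\SW(X^*)\ge z$, this gives $Q\ge z^2/(nH_m)$, and so
\[
z\le\sqrt{nH_mQ}\le8m\sqrt{\frac{H_m}{\ell}}\,Q.
\]
In either case, the distortion is at most
\[
\frac{27}{\varepsilon}\left(\frac43+8m\sqrt{\frac{H_m}{\ell}}+\frac{64H_m\,m^2}{\ell^2}\right).
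\]
Substituting $\ell\ge k/6$ completes the proof.
\end{proof}

\section{Discussion}

We have determined the asymptotic distortion of drawing a winner from $k$ finalists, with equal or unequal probabilities. A uniform draw does best with about $m^{2/3}$ finalists. A weighted draw keeps improving after that point, but reaches the unrestricted optimum only when a constant fraction of the alternatives can win.

Several questions remain. Theorem~\ref{thm:both} is within a logarithmic factor of the lower bound, and we do not know whether constant metric distortion forces any such loss when the support is limited. We have also made no attempt to optimize our constants, which matter for elections of moderate size. Finally, although the last step of our rules is a simple draw, the finalists are selected using a stable committee and a dynamic program. It would be useful to know whether a familiar multiwinner rule, followed by a uniform draw, also achieves distortion $O(m^{2/3})$.

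\end{document}
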